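\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\Z{\mathbb Z}
\newcommand\E{\mathcal E}
\newcommand\Pol{\mathcal P}
\newcommand\mf{\mathfrak}
\newcommand\wh{\widehat}
\newcommand\cow{\breve\omega}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\title{Root polytopes of Borel-stable subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

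\begin{document}

\begin{abstract}
Cellini and Marietti gave a uniform description of the convex hull of a finite
irreducible crystallographic root system $\Phi$. We extend it to the convex hull
$\Pol_S$ of the origin and the set $S$ of roots of a Borel-stable subspace of the
simple Lie algebra. The case $S=\Phi^+$ is the positive root polytope. If the
subspace is a subalgebra, we prove that every facet of $\Pol_S$ is normal to a
conjugate of a fundamental coweight, we list the facets, and we show that the
faces missing the origin are built from dominant minuscule elements. For
parabolic subalgebras we characterize all faces by a quadratic condition. For
every $S$ we determine the orbits and stabilizers of the faces missing the
origin, and the $f$-polynomial.
\end{abstract}

\maketitle

{\it Keywords:} Positive root polytope; Parabolic subalgebra; Affine Weyl group;
Minuscule element; Half-space representation

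\section{Introduction}

Let $\mf g$ be a complex simple Lie algebra of rank $n$, with Borel subalgebra
$\mf b$, root system $\Phi$, simple roots $\Pi=\{\alpha_1,\dots,\alpha_n\}$ and
Weyl group $W$. The roots span a Euclidean space $\E$. To a $\mf b$-submodule
$\mf m$ of $\mf g$, with set of roots $S$, we attach the polytope
$$\Pol_S=\conv(S\cup\{0\}).$$
For $\mf m=\mf g$ this is the {\it root polytope} $\Pol_\Phi$, and for
$\mf m=\mf b$ it is the {\it positive root polytope} $\Pol_{\Phi^+}$. The purpose
of this paper is to describe the faces of all these polytopes, uniformly in the
type of $\Phi$.

The case $\mf m=\mf g$ is the subject of the paper \cite{CM} by Cellini and
Marietti. They show that the $W$-orbits of faces of $\Pol_\Phi$ correspond to the
connected subdiagrams of the extended Dynkin diagram that contain the affine node
(see also Vinberg \cite{V}). They identify the roots in a face with a set of
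affine roots, and they obtain the stabilizers, the $f$-polynomial and a minimal
system of inequalities. These results have been extended to highest weight
modules by Khare \cite{Kh} and by Dhillon and Khare \cite{DK}. Besson, Jeralds
and Kiers \cite{BJK} describe the inequalities and the faces of the weight
polytopes of Demazure modules, which include the submodules of $\mf g$ generated
by one long root vector. In all these settings the edges are parallel to roots.
This fails for $\Pol_S$: in type $A_3$, the roots $\alpha_1$ and $\alpha_3$ span
an edge of $\Pol_{\Phi^+}$.

In type $A$, the faces of $\Pol_{\Phi^+}$ were studied in \cite{GGP,Cho,Po}, and
Setiabrata \cite{Se} characterized the faces of $\Pol_S$ for every
$S\subseteq\Phi^+$. In types $A$ and $C$, the polytope $\Pol_{\Phi^+}$ is the
intersection of $\Pol_\Phi$ with the positive cone \cite{CM2}. In the other
types it is not, and Chiriv\`i \cite{Ch} points out the interest of a half-space
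representation. We know of no earlier description of the facets in those types.
New facets do appear. In type $D_4$, the roots $\alpha_1$, $\alpha_3$, $\alpha_4$
and $\alpha_1+\alpha_2+\alpha_3+\alpha_4$ span a facet of $\Pol_{\Phi^+}$ which
is parallel to no facet of $\Pol_\Phi$.

We call a nonempty face $F$ of $\Pol_S$ {\it outer} if $0\notin F$, and we set
$V_F=F\cap S$. Our first two theorems concern the case in which $\mf m$ is a
subalgebra or, equivalently, an ideal of a standard parabolic subalgebra. This
covers $\mf g$, $\mf b$, the standard parabolic subalgebras and the
$ad$-nilpotent ideals of $\mf b$. We denote by $\delta$ the null root of the
affine root system $\wh\Phi$, and by $\wh W$ the affine Weyl group. The first
statement collects Proposition \ref{structure} and Theorem \ref{split}.

\begin{thm*}
Let $\mf m$ be a subalgebra and let $F$ be an outer face of $\Pol_S$. Let
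$V_1,\dots,V_r$ be the intersections of $V_F$ with the irreducible components of
$\Phi\cap\Span V_F$. Then $\bigoplus_{\alpha\in V_F}\mf g_\alpha$ is abelian, $F$
is the join of the polytopes $\conv V_j$, and for each $j$:
\begin{enumerate}
\item $V_j$ has a maximum, and the differences of its elements span a subspace
generated by roots;
\item $\delta-V_j$ is the inversion set of a dominant minuscule element of a
finite irreducible reflection subgroup of $\wh W$.
\end{enumerate}
\end{thm*}

For a facet we have $r=1$, and this determines the possible normals. Let $\cow_i$
be the fundamental coweights, let $W^i$ be the set of minimal left coset
representatives for the stabilizer of $\cow_i$, and let $\eta_{i,k}$ be the
highest root whose $i$-th coordinate is $k$. The next statement is Theorem
\ref{facets} together with Corollary \ref{level}.

\begin{thm*}
Let $\mf m$ be a subalgebra whose roots span $\E$. For $i\in\{1,\dots,n\}$ and
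$v\in W^i$, let $k(i,v)$ be the maximum of $(\,\cdot\,,v\cow_i)$ on
$S\cup\{0\}$. Then
$$\Pol_S=\{z\in\E\mid (z,v\cow_i)\le k(i,v)\text{ for all $i$ and all }v\in W^i\}.$$
An inequality with $k=k(i,v)>0$ defines a facet if and only if the Dynkin diagram
of $\{-\eta_{i,k}\}\cup(\Pi\setminus\{\alpha_i\})$ is connected and
$-v(\sum_{\alpha\in L}\alpha)\in S$ for each path $L$ in it that starts at
$-\eta_{i,k}$. In that case $k\le3$, and $k=1$ in types $A$, $C$, $D$ and $E_6$.
\end{thm*}

For $S=\Phi$ the diagram above is the extended diagram with $\alpha_i$ removed,
and we get back the half-space representation of \cite{CM}. The theorem is false
for $\mf b$-submodules that are not subalgebras (Example \ref{notclosed}).

For parabolic subalgebras, and in particular for the positive root polytope, the
faces have an intrinsic characterization (Theorem \ref{quadratic} and Corollary
\ref{positive}).

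\begin{thm*}
Let $\mf m$ be a standard parabolic subalgebra. A subset $T$ of $S\cup\{0\}$ is
the intersection of $S\cup\{0\}$ with a face of $\Pol_S$ if and only if
$$\beta,\beta'\in T,\quad \gamma,\gamma'\in S\cup\{0\},\quad
\beta+\beta'=\gamma+\gamma'\quad\Longrightarrow\quad\gamma,\gamma'\in T.$$
If $F$ is an outer face of $\Pol_{\Phi^+}$, the sets $V_1,\dots,V_r$ correspond
to the connected components of the support of $V_F$. The facets of
$\Pol_{\Phi^+}$ with $k=1$ correspond to the dominant minuscule elements of $W$
with full support.
\end{thm*}

For $S=\Phi$, conditions of this kind go back to Chari, Dolbin and Ridenour
\cite{CDR}; see also Teja \cite{Te}. For parabolic $S$, Oh \cite{Oh} recently
characterized, by a similar condition, the subsets of $S$ that a hyperplane
strictly separates from the rest of $S\cup\{0\}$. Our Lemma \ref{local} adapts
his argument. The characterization does not extend to all ideals (Example
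\ref{G2}).

Finally, we extend the results of \cite{CM} on orbits, stabilizers and the
$f$-polynomial to every $\mf b$-submodule. For $w\in\wh W$, let $N(w)$ be its
inversion set and $D(w)$ its right descent set, regarded as a set of simple
affine roots. The following statement summarizes Section \ref{uniform}.

\begin{thm*}
Let $\mf m$ be any $\mf b$-submodule of $\mf g$. The outer faces of $\Pol_S$ are
in bijection with the elements $w\neq e$ of $\wh W$ such that
$$\Span\big(N(w)\cap(\delta-S)\big)=\Span w(D(w)).$$
The face $F_w$ attached to $w$ is the convex hull of
$\{\alpha\in S\mid\delta-\alpha\in N(w)\}$ and has dimension $|D(w)|-1$. If $S$ is
stable under a standard parabolic subgroup of $W$, then representatives of the
orbits of outer faces, and their stabilizers, are read off from $N(w)$.
\end{thm*}

This bijection is modelled on Shi's minimal alcoves \cite{Shi} and on Reading's
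shard intersections \cite{Re}. It gives a formula for the $f$-polynomial of
$\Pol_S$ with no cancellation whenever $\mf m\supseteq\mf b$. For other
submodules, we count the faces through the origin only by a signed sum. In
Corollary \ref{classical} we compute the number of facets of $\Pol_{\Phi^+}$ in
the classical types.

\section{Preliminaries}

We refer to \cite{Bou} for root systems and affine Weyl groups, and we number the
simple roots as in that book. Besides the notation of the Introduction, we use
the following.
\smallskip

{\renewcommand{\arraystretch}{1.15}
$\begin{array}{@{}l@{\qquad}l}
c_i(\alpha)=(\alpha,\cow_i) & \text{the $i$-th coordinate of $\alpha$,}\\
\hgt,\ \supp & \text{the height (a linear function on $\E$) and the support,}\\
\theta,\ m_i & \text{the highest root and its coordinates,}\\
\Phi(\Gamma),\ W\la\Gamma\ra & \text{the subsystem and the subgroup generated by $\Gamma\subseteq\Pi$,}\\
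\mf p_K & \text{the parabolic subalgebra with roots $\Phi^+\cup\Phi(K)$, for $K\subseteq\Pi$,}\\
N(w) & \text{the set of positive roots $a$ such that $w^{-1}(a)<0$,}\\
D(w) & \text{the set of simple roots $a$ such that $w(a)<0$.}
\end{array}$}
\smallskip

The last two symbols are used for both finite and affine Weyl groups. A vector
$x$ is {\it $K$-dominant} if $(\alpha,x)\ge0$ for all $\alpha\in K$. The root
poset is the set of positive roots, with $\beta\le\gamma$ when $\gamma-\beta$ is a
nonnegative combination of simple roots. We shall use the following standard
facts; for (4), see \cite{Pa}.

\begin{pro}\label{standard}
In a finite crystallographic root system the following hold.
\begin{enumerate}
\item If two roots have negative scalar product, their sum is a root or zero.
\item The support of a root is connected, and the sum of the simple roots in a
connected subdiagram is a root.
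\item If $\beta\le\gamma$ are positive roots, there is a chain of roots from
$\beta$ to $\gamma$ whose successive differences are simple roots.
\item A set of positive roots has the form $N(v)$ if and only if both the set and
its complement in the positive system are closed under sums that are roots.
\end{enumerate}
\end{pro}

Given a simple root $b$, we say that $v$ is {\it $b$-minuscule} if $b$ has
coefficient $1$ in every root of $N(v)$. Then $v^{-1}$ is a dominant minuscule
element for the dual root system, in the terminology of \cite{Pr,St}. We say that
$v$ has {\it full support} if $N(v)$ spans the space of the root system.

\begin{defi}
A subset $S$ of $\Phi$ is {\it $\mf b$-stable} if it is the set of roots of a
$\mf b$-submodule of $\mf g$. It is a {\it $K$-ideal} if it is the set of roots
of an ideal of $\mf p_K$.
\end{defi}

Every $\mf b$-stable set satisfies
\begin{equation}\label{B}
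\alpha\in S,\quad\gamma\in\Phi^+,\quad\alpha+\gamma\in\Phi
\quad\Longrightarrow\quad\alpha+\gamma\in S.
\end{equation}
A $K$-ideal is moreover contained in $\Phi^+\cup\Phi(K)$, stable under
$W\la K\ra$, and closed under sums that are roots. A $\mf b$-stable subalgebra is
an ideal of its normalizer, which contains $\mf b$ and so equals some $\mf p_K$.

We regard an element $\alpha+k\delta$ of $\wh\Phi=\Phi+\Z\delta$ as the affine
function $x\mapsto(\alpha,x)+k$ on $\E$, and we call $k$ its {\it degree}. Scalar
products of affine roots are those of their linear parts. The set $\wh\Phi^+$
consists of $\Phi^+$ and of the roots of positive degree. Its simple system is
$\wh\Pi=\Pi\cup\{\alpha_0\}$, where $\alpha_0=\delta-\theta$. The roots vanishing
at a point $x$ form a finite root system $\wh\Phi_x$, and we denote by $\Delta_x$
the simple system of $\wh\Phi_x\cap\wh\Phi^+$. For $J\subsetneq\wh\Pi$, let $w_J$
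be the longest element of the finite group generated by the reflections in $J$,
and let
$$A_J=\{x\in\E\mid a(x)=0\text{ for }a\in J,\ \ a(x)>0\text{ for }a\in\wh\Pi\setminus J\}.$$
The next proposition restates the description of the affine Coxeter complex
\cite[Ch.~V, \S3]{Bou}, with each coset represented by its longest element.

\begin{pro}\label{cells}
The sets $wA_J$, with $w\in\wh W$ and $J\subseteq D(w)$, partition $\E$ into
relatively open simplices, called cells, and $\dim wA_J=n-|J|$. Each affine root
has constant sign on each cell. If $x\in wA_J$, with $J\subseteq D(w)$, and
$u=ww_J$, then
$$N(w)=\{a\in\wh\Phi^+\mid a(x)\le0\},\qquad N(u)=\{a\in\wh\Phi^+\mid a(x)<0\},$$
and $\Delta_x=u(J)=-w(J)$.
\end{pro}

\section{Outer faces}

Let $S$ be $\mf b$-stable and let $F$ be an outer face of $\Pol_S$. We set
$\wh S=\delta-S$ and $\wh V_F=\delta-V_F$. These are sets of positive affine
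roots. We also set
\begin{align*}
X_F&=\{x\in\E\mid a(x)=0\text{ for all }a\in\wh V_F\},\\
G_F&=\{x\in X_F\mid a(x)>0\text{ for all }a\in\wh S\setminus\wh V_F\}.
\end{align*}
Thus $G_F$ is the set of the $x$ such that $(\,\cdot\,,x)\le1$ on $\Pol_S$, with
equality exactly on $F$. It is nonempty, convex and open in $X_F$, and
$$\dim F+1=\dim\Span V_F=\dim\Span\wh V_F=n-\dim X_F.$$
The roots that vanish on $X_F$ form the finite root system
$\wh\Phi_F=\wh\Phi\cap\Span\wh V_F$. We denote by $\Delta_F$ the simple system of
$\wh\Phi_F\cap\wh\Phi^+$.

\begin{lem}\label{lower}
Let $x\in G_F$, and take supports and order in the root system $\wh\Phi_x$.
\begin{enumerate}
\item If $a\in\wh V_F$ and $b\le a$ is a root of degree $1$, then $b\in\wh V_F$.
\item $\Delta_F$ is the union of the supports of the roots in $\wh V_F$; in
particular, $\Delta_F\subseteq\Delta_x$. Each element of $\Delta_F$ lies in
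$\wh V_F$ or is a difference of two elements of $\wh V_F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a chain $b=a_0<\dots<a_p=a$ with differences in $\Delta_x$. The
differences have degree $0$, so they lie in $\Phi^+$. Since
$\delta-a_{q-1}=(\delta-a_q)+(a_q-a_{q-1})$, descending induction and \eqref{B}
give $a_q\in\wh S$ for all $q$. These roots vanish at $x$, so they lie in
$\wh V_F$.

(2) The support of $a\in\wh V_F$ contains exactly one root $b$ of positive
degree, and $b$ has degree $1$. The chain from $b$ to $a$ lies in $\wh V_F$, and
its differences are the other elements of the support. Hence the union of the
supports is a subset of $\Delta_x$ with the same span as $\wh V_F$, and it must
be $\Delta_F$.
\end{proof}

For the rest of this section, $S$ is a $K$-ideal. Let $\Delta_1,\dots,\Delta_r$
be the connected components of $\Delta_F$, and set
$$V_j=\{\alpha\in V_F\mid\delta-\alpha\in\Span\Delta_j\}.$$
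The sets $V_j$ partition $V_F$ and are mutually orthogonal, so $F$ is the join of
their convex hulls. By Lemma \ref{lower}, $\delta-V_j$ spans $\Span\Delta_j$.
Theorem \ref{split} will show that these are the sets $V_j$ of the Introduction.

\begin{pro}\label{structure}
The sum of two elements of $V_F$ is neither a root nor zero. Moreover, for each
$j$:
\begin{enumerate}
\item $\Delta_j$ contains exactly one root $b_j$ of positive degree;
\item $\delta-b_j$ is the maximum of $V_j$, and the differences of the elements
of $V_j$ span the same space as the subset $\Delta_j\setminus\{b_j\}$ of $\Phi^+$;
\item $\delta-V_j=N(v)$ for a $b_j$-minuscule element $v$, with full support, of
the Weyl group of $\Delta_j$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $x\in G_F$. A sum of two elements of $V_F$ has scalar product $2$ with $x$,
so it is not in $S\cup\{0\}$. Since $S$ is closed, the first assertion follows.
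In particular, scalar products within $\wh V_F$ are nonnegative.

(1) By Lemma \ref{lower}, the elements of $\Delta_j$ have degree $0$ or $1$. For
$b\in\Delta_j$ of degree $1$, let $\Gamma_b$ be the union of the supports
containing $b$ of roots in $\wh V_F$. The sets $\Gamma_b$ are subtrees that cover
the tree $\Delta_j$, and $b$ is the only root of degree $1$ in $\Gamma_b$. If
there is more than one of them, then $\Gamma_b\cup\Gamma_{b'}$ is connected for
some $b\ne b'$. The path from $b$ to $b'$ then splits into two nonempty segments
$L\subseteq\Gamma_b$ and $L'\subseteq\Gamma_{b'}$, with $b\in L$ and $b'\in L'$.
Each segment lies in the support of a root of $\wh V_F$. By Lemma \ref{lower}(1),
the sums of the roots in $L$ and in $L'$ belong to $\wh V_F$. Their scalar product
is negative, which is a contradiction.

(2) We have $b_j\in\wh V_F$, and each element of $\delta-V_j$ is the sum of $b_j$
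and a nonnegative combination of $\Delta_j\setminus\{b_j\}$. Now apply Lemma
\ref{lower}(2).

(3) The set $\delta-V_j$ is closed, because no two of its elements add up to a
root. If one of its elements is a sum of two positive roots of $\wh\Phi_F$, then
one summand has degree $1$ and lies in $\delta-V_j$ by Lemma \ref{lower}(1). So
the complement is closed too, and Proposition \ref{standard}(4) applies.
\end{proof}

The following theorem is the key to the description of the facets. It takes the
place of the result of \cite[\S5]{CM} that the roots in a face of $\Pol_\Phi$ do
not split into two orthogonal sets. For $\Pol_S$ such splittings occur, but only
when the ambient subsystem splits as well.

\begin{thm}\label{split}
Let $S$ be a $K$-ideal and let $F$ be an outer face of $\Pol_S$. The irreducible
components of $\Phi\cap\Span V_F$ are the sets $\Phi\cap\Span V_j$, for
$j=1,\dots,r$.
\end{thm}

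\begin{proof}
Each $\Phi\cap\Span V_j$ is irreducible, since the linear parts of the roots in
$\Delta_j$ span it and form a connected diagram. We must show that there is no
other root in $\Span V_F$. Suppose that $\gamma$ is one. We can group the sets
$V_j$ into two sets $T_1$ and $T_2$ so that $\gamma$ has nonzero projection on
both $\E_1=\Span T_1$ and $\E_2=\Span T_2$.

Fix $x\in G_F$. Acting by $W\la K\ra$, we may assume that $x$ is $K$-dominant;
then $V_F\subseteq\Phi^+$. We write $\xi(\mu)=(\mu,x)$ for $\mu\in\E$.

{\it Step 1: a product of weight diagrams.}
Let $\Psi$ be the set of the roots in $\Span V_F$ on which $\xi$ is an integer.
For $\alpha\in\Psi$, the affine root $\alpha-\xi(\alpha)\delta$ vanishes on $X_F$.
So $\Psi$ is the set of linear parts of $\wh\Phi_F$. Hence $\Psi$ is the union of
the sets $\Psi_i=\Psi\cap\E_i$, and $\xi(\gamma)\notin\Z$. As $\Psi$ is closed,
$\Psi_1$ and $\Psi_2$ are the root systems of two commuting semisimple
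subalgebras $\mf l_1$ and $\mf l_2$. By Lemma \ref{lower}(2), $\mf l_i$ is
generated by the spaces $\mf g_{\pm\beta}$ with $\beta\in T_i$.

The root spaces with roots in $\gamma+\Z\Psi$ span a module for
$\mf l_1\oplus\mf l_2$. Take the irreducible summand that has $\gamma$ as a
weight. It is a tensor product of two nontrivial irreducible modules, so its set
of weights is $O=O_1+O_2$, where $O_i\subseteq\E_i$ is the set of weights of the
$i$-th factor. Every element of $O$ is a root on which $\xi$ is not an integer.
The elements of $O_i$ add up to zero, because $O_i$ is stable under the Weyl
group of $\Psi_i$.

An {\it edge} of $O_i$ is a pair $e=(\mu,\mu+\beta)$ of elements of $O_i$ with
$\beta\in T_i$. It has {\it tail} $e^-=\mu$ and {\it head} $e^+=\mu+\beta$. Along
an edge, $\xi$ increases by $1$ and the height increases strictly. The graph so
defined on $O_i$ is connected, by irreducibility, and has at least one edge.

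{\it Step 2: signs.}
We call $\nu=\mu_1+\mu_2\in O$ {\it mixed} if one of $\mu_1,\mu_2$ is a head and
the other is a tail. In that case there are $\beta,\beta'\in V_F$ such that
$\nu+\beta$ and $\beta'-\nu$ are roots. If $\nu$ is positive, then
$\nu+\beta\in S$ by \eqref{B}, so $\xi(\nu)\le0$. If $\nu$ is negative, then
$\beta'-\nu\in S$, so $\xi(\nu)\ge0$. Since $\xi(\nu)\neq0$, we obtain
\begin{equation}\label{mixed}
\xi(\nu)\hgt(\nu)<0\qquad\text{for every mixed }\nu.
\end{equation}

For edges $e_1$ of $O_1$ and $e_2$ of $O_2$, set
$$\xi(e_1,e_2)=\xi(e_1^++e_2^-)=\xi(e_1^-+e_2^+).$$
We claim that the sign of $\xi(e_1,e_2)$ does not depend on the edges. By
connectedness and symmetry, it suffices to replace $e_1$ by an edge $f_1$ that
shares a vertex with it. If the two edges have the same head or the same tail,
the value does not change. Otherwise we may assume that $e_1^+=f_1^-$. Both $\xi$
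and the height increase from the mixed root $e_1^++e_2^-$ to the mixed root
$f_1^++e_2^-$. By \eqref{mixed}, $\xi$ cannot change sign. This proves the claim.

Replacing $\gamma$ by $-\gamma$ if necessary, we may now assume that
$\xi(\nu)<0$ and $\hgt(\nu)>0$ for every mixed $\nu$.

{\it Step 3: averaging.}
Let $p_i$ be the maximum of $\xi$ on $O_i$, and let $-q_i$ be the minimum of the
height on $O_i$. Then $q_i>0$, and we set $q=q_1+q_2$. A vertex where $\xi$ is
maximal is not a tail, so it is a head. Hence $p_1+p_2=\xi(e_1,e_2)+1$ for
suitable edges, and
\begin{equation}\label{less}
p_1+p_2<1.
\end{equation}
Likewise, a vertex of minimal height in $O_2$ is a tail. Adding it to a head
$\mu\in O_1$ gives a mixed root, so $\hgt(\mu)>q_2$ and
$$q\,\xi(\mu)-\hgt(\mu)<qp_1-q_2.$$
If $\mu\in O_1$ is a tail, then $\xi(\mu)\le p_1-1$, so
$$q\,\xi(\mu)-\hgt(\mu)\le q(p_1-1)+q_1=qp_1-q_2.$$
Every vertex is a head or a tail, and there is at least one head. Summing over
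$O_1$, we get $qp_1>q_2$. By symmetry $qp_2>q_1$. Therefore $p_1+p_2>1$, which
contradicts \eqref{less}.
\end{proof}

\section{Facets}

In this section $S$ is a $K$-ideal that spans $\E$. The last assumption is
harmless. Indeed, $-\alpha\in S$ implies $\alpha\in S$ for $\alpha\in\Phi^+$, and
a positive root of $S$ is joined to $\theta$ by a chain in $S$ whose differences
are roots. So for nonempty $S$ the system $\Phi\cap\Span S$ is irreducible, and we
may use it in place of $\Phi$.

\begin{lem}\label{eta}
For $1\le k\le m_i$, the set of roots $\gamma$ with $c_i(\gamma)=k$ has a maximum
$\eta_{i,k}$. If $v\in W^i$ and $x=v\cow_i/k$, then
$$\Delta_x=\{\delta-v(\eta_{i,k})\}\cup v(\Pi\setminus\{\alpha_i\}).$$
\end{lem}

\begin{proof}
The roots of degree $0$ in $\wh\Phi_x$ form $v(\Phi(\Pi\setminus\{\alpha_i\}))$.
Since $v\in W^i$, the elements of degree $0$ in $\Delta_x$ are the $n-1$ roots
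$v(\Pi\setminus\{\alpha_i\})$. The roots of degree $1$ are the $\delta-v(\gamma)$
with $c_i(\gamma)=k$, and they exist by Proposition \ref{standard}(3). So
$\Delta_x$ has exactly one more element, of the form $\delta-v(\eta)$ with
$c_i(\eta)=k$. Every root of degree $1$ exceeds it by a nonnegative combination of
$v(\Pi\setminus\{\alpha_i\})$, so $\eta$ is the required maximum.
\end{proof}

We denote by $\Gamma_{i,k}$ the Dynkin diagram of
$\{-\eta_{i,k}\}\cup(\Pi\setminus\{\alpha_i\})$, and we recall that $k(i,v)$ is
the maximum of $(\,\cdot\,,v\cow_i)$ on $S\cup\{0\}$.

\begin{thm}\label{facets}
The polytope $\Pol_S$ is defined by the inequalities $(z,v\cow_i)\le k(i,v)$, with
$i\in\{1,\dots,n\}$ and $v\in W^i$. The minimal such system consists of the pairs
$(i,v)$ for which $k=k(i,v)$ satisfies one of the following conditions:
\begin{enumerate}
\item $k=0$, and $S\cap v(\Phi(\Pi\setminus\{\alpha_i\}))$ has rank $n-1$;
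\item $k>0$, $\Gamma_{i,k}$ is connected, and
$-v(\sum_{\alpha\in L}\alpha)\in S$ for every path $L$ in $\Gamma_{i,k}$ that
starts at $-\eta_{i,k}$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that the normal of a facet $F$ is orthogonal to $n-1$ independent
roots. This is clear if $0\in F$. If $F$ is outer, then $V_F$ spans $\E$. As
$\Phi$ is irreducible, Theorem \ref{split} gives $r=1$, and we conclude by
Proposition \ref{structure}(2). A nonzero dominant vector orthogonal to $n-1$
independent roots is a positive multiple of a fundamental coweight. So the
outward normal of $F$ is a positive multiple of $v\cow_i$, for a unique pair
$(i,v)$.

It remains to decide which pairs give facets. For $k=0$, condition (1) says
exactly this. Let $k>0$ and $x=v\cow_i/k$, and let $F$ be the outer face with
$x\in G_F$. By Lemma \ref{lower}(2), $F$ is a facet if and only if every element
of $\Delta_x$ lies in the support of a root of $\wh V_F$. By Lemma \ref{eta}, the
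diagram of $\Delta_x$ is $\Gamma_{i,k}$, and all these supports contain
$b=\delta-v(\eta_{i,k})$. By Lemma \ref{lower}(1), an element $a$ of $\Delta_x$
lies in one of them if and only if there is a path from $b$ to $a$ whose sum
belongs to $\wh S$. This is condition (2).
\end{proof}

\begin{cor}\label{level}
If $(i,v)$ defines an outer facet, then $k(i,v)=m_j$ for a node $\alpha_j$ whose
removal does not disconnect the extended Dynkin diagram, where $m_0=1$. In
particular $k(i,v)\le3$; we have $k(i,v)\le2$ except in types $E_8$ and $G_2$; and
$k(i,v)=1$ in types $A$, $C$, $D$ and $E_6$.
\end{cor}

\begin{proof}
Let $k=k(i,v)$ and $x=v\cow_i/k$. The set $\Delta_x$ is connected and has $n$
elements. So $x$ is $\wh W$-conjugate to a vertex $\cow_j/m_j$ of the fundamental
alcove (with $\cow_0=0$) such that $\wh\Pi\setminus\{\alpha_j\}$ is connected. The
order of a point modulo the coweight lattice is $\wh W$-invariant, hence $k=m_j$.
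The numerical assertions are read off the extended diagrams.
\end{proof}

For $S=\Phi$ we have $k(i,v)=m_i$ and $\eta_{i,m_i}=\theta$, and the condition on
paths always holds. So Theorem \ref{facets} reduces to the minimal half-space
representation of \cite[\S5]{CM}.

\begin{exa}\label{notclosed}
The set $S=\Phi^+\cup(-\Pi)$ is $\mf b$-stable. The roots in $-\Pi$ span a facet
of $\Pol_S$ with normal $-(\cow_1+\dots+\cow_n)$. For $n\ge2$ this vector is not
proportional to a conjugate of a fundamental coweight. So Theorem \ref{facets}
needs $\mf m$ to be a subalgebra.
\end{exa}

\section{Uniform description of $\Pol_S$}\label{uniform}

In this section $S$ is any $\mf b$-stable set. We parametrize the outer faces by
selecting one cell in each set $G_F$.

\begin{pro}\label{sink}
Let $F$ be an outer face. There is exactly one $w\in\wh W$ such that $wA_{D(w)}$
is contained in $G_F$ and open in $X_F$. It is determined by
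$$N(w)=\{a\in\wh\Phi^+\mid a\le0\text{ on }G_F\}.$$
\end{pro}

\begin{proof}
Let $C$ be a finite subset of $\wh\Phi^+$ such that
$$G=\{x\in G_F\mid c(x)>0\text{ for all }c\in C\}$$
is nonempty and bounded. Then $G$ is a finite union of cells, and it is defined in
$X_F$ by the positivity of certain positive roots. By Proposition \ref{cells}, a
positive root $c$ is positive on a cell $wA_J$, with $J\subseteq D(w)$, if and
only if $c\notin N(w)$. This condition does not involve $J$.

Let $wA_{J'}$, with $J'\subseteq D(w)$, be a cell in $G$. By Lemma
\ref{lower}(2), $\Delta_F=-w(J)$ for a subset $J$ of $J'$, and $J=J(w)$ depends
only on $w$. For any $J''\subseteq D(w)$, the cell $wA_{J''}$ lies in $X_F$ if and
only if $J''\supseteq J(w)$. In that case it lies in $G$, by the previous
paragraph. Hence there is a finite set $\mathcal W\subseteq\wh W$ such that the
cells of $G$ are exactly the $wA_{J'}$ with
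$$w\in\mathcal W,\qquad J(w)\subseteq J'\subseteq D(w).$$
Those that are open in $X_F$ are the $wA_{J(w)}$.

The set $G$ is convex and open in $X_F$, so its Euler characteristic with compact
supports is $(-1)^d$, where $d=\dim X_F=n-|J(w)|$. Therefore
$$(-1)^d=\sum_{w\in\mathcal W}\ \sum_{J(w)\subseteq J'\subseteq D(w)}(-1)^{n-|J'|}
=(-1)^d\,\big|\{w\in\mathcal W\mid J(w)=D(w)\}\big|.$$
So $G$ contains exactly one cell of the form $wA_{D(w)}$ that is open in $X_F$.

Now take $C=\Phi+M\delta$ with $M$ large. The corresponding sets $G$ increase with
$M$ and exhaust $G_F$, which proves existence and uniqueness. If $a\in\wh\Phi^+$
is positive at some point of $G_F$, we can add $a$ to $C$. Then $a$ is positive on
$wA_{D(w)}$, so $a\notin N(w)$. If $a\le0$ on $G_F$, then $a\in N(w)$ by
Proposition \ref{cells}.
\end{proof}

\begin{defi}
An element $w\ne e$ of $\wh W$ is {\it $S$-facial} if
$\Span(N(w)\cap\wh S)=\Span w(D(w))$. In this case we set
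$$V_w=\{\alpha\in S\mid\delta-\alpha\in N(w)\},\qquad F_w=\conv V_w.$$
\end{defi}

\begin{thm}\label{bijection}
The map $w\mapsto F_w$ is a bijection from the $S$-facial elements onto the outer
faces of $\Pol_S$. Moreover, $F_w\cap S=V_w$ and $\dim F_w=|D(w)|-1$.
\end{thm}

\begin{proof}
Let $w$ be $S$-facial. The roots in $N(w)\cap\wh S$ vanish on $wA_{D(w)}$, and the
other roots in $\wh S$ are positive there. So $F=F_w$ is an outer face with
$V_F=V_w$, and $wA_{D(w)}\subseteq G_F$. Since $\wh V_F$ and $w(D(w))$ have the
same span, this cell is open in $X_F$ and $\dim F=|D(w)|-1$.

Conversely, suppose that $wA_{D(w)}$ is contained in $G_F$ and open in $X_F$. Then
$N(w)\cap\wh S=\wh V_F$, and this set has the same span as $w(D(w))$. So $w$ is
$S$-facial and $F_w=F$. The theorem now follows from Proposition \ref{sink}.
\end{proof}

Let $K$ be a subset of $\Pi$, possibly empty, such that $S$ is stable under
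$W\la K\ra$. We call an $S$-facial element $w$ {\it $K$-standard} if
$N(ww_{D(w)})\cap K=\emptyset$, and in that case we set
$$K(w)=\{\alpha\in K\mid\alpha\in N(w)\text{ or }\alpha\perp V_w\}.$$

\begin{pro}\label{orbits}
The faces $F_w$, with $w$ $K$-standard, are a system of representatives for the
$W\la K\ra$-orbits of outer faces. The stabilizer of $F_w$ in $W\la K\ra$ is
$W\la K(w)\ra$.
\end{pro}

\begin{proof}
Let $w$ be $S$-facial, $F=F_w$ and $x\in wA_{D(w)}$. By Proposition \ref{cells},
$w$ is $K$-standard if and only if $x$ is $K$-dominant. If $(\alpha,x)<0$ for some
$\alpha\in K$, then $\alpha\le0$ on $G_F$ by Proposition \ref{sink}, and so
$\alpha<0$ on the relatively open set $G_F$. Thus $w$ is $K$-standard if and only
if $G_F$ contains a $K$-dominant point. Hence each orbit contains such a face.

Let $w$ be $K$-standard, let $z$ be the barycenter of $V_w$, and let
$\alpha\in K$. If $\alpha\in N(w)$, then $s_\alpha$ fixes $x$ and permutes $V_w$,
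so $(\alpha,z)=0$. Otherwise $(\alpha,x)>0$. Then, for $\beta\in V_w$, the
inequality $(s_\alpha(\beta),x)\le1$ gives $(\alpha,\beta)\ge0$. It follows that
$z$ is $K$-dominant, and that $(\alpha,z)=0$ if and only if $\alpha\in K(w)$. The
point $z$ lies in the relative interior of $F$, so it determines $F$. The
$K$-dominant cone is a strict fundamental domain for $W\la K\ra$, and both
assertions follow.
\end{proof}

The $f$-polynomial is the sum of $t^{\dim F}$ over all nonempty faces $F$,
including the polytope itself.

\begin{cor}\label{fpoly}
The $f$-polynomial of $\Pol_S$ is
$$f_0(t)+\sum_{w\ K\text{-standard}}[W\la K\ra:W\la K(w)\ra]\;t^{|D(w)|-1},$$
where $f_0(t)$ counts the faces through the origin. If $S\supseteq\Phi^+$, then
$f_0(t)=t^s(1+t)^{n-s}$ with $s=|\Pi\cap(-S)|$. In general,
$$f_0(t)=\sum_{\Gamma,\,v}(-1)^{|\Gamma|-\rho}\,t^{\rho},\qquad
\rho=\rk\big(S\cap v(\Phi(\Gamma))\big),$$
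where the sum is over the $\Gamma\subseteq\Pi$ and $v\in W/W\la\Gamma\ra$ such
that $S\subseteq v(\Phi^+\cup\Phi(\Gamma))$.
\end{cor}

\begin{proof}
The outer faces are counted by Theorem \ref{bijection} and Proposition
\ref{orbits}. The faces of dimension $\rho$ through the origin correspond to the
faces of dimension $n-\rho$ of the cone
$\{x\mid(\alpha,x)\ge0\text{ for all }\alpha\in S\}$. The relative interior of
each of these is a union of relatively open faces of Weyl chambers, and the face
of type $(\Gamma,v)$ has dimension $n-|\Gamma|$. Taking Euler characteristics with
compact supports gives the general formula.

If $-\gamma\in S$ with $\gamma\in\Phi^+$, then $-\supp\gamma\subseteq S$, by
\eqref{B} and Proposition \ref{standard}(3). So, for $S\supseteq\Phi^+$, the cone
is the face of the dominant chamber orthogonal to $\Pi\cap(-S)$. It is simplicial
of dimension $n-s$.
\end{proof}

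\begin{rem}
Let $S=\Phi$ and $K=\Pi$. Let $w$ be $K$-standard, $J=D(w)$ and $u=ww_J$. The set
$N(u)$ meets neither $\Pi$ nor $\wh S$, and $\alpha_0\in\wh S$. So $N(u)$ contains
no simple root, $u=e$ and $w=w_J$. The element $w_J$ is $S$-facial exactly when
$J$ is connected and contains $\alpha_0$, and then
$K(w_J)=\Pi\cap(J\cup J^\perp)$. So we recover the standard parabolic faces of
\cite{CM}, with their dimensions and stabilizers, and the $f$-polynomial of
$\Pol_\Phi$.
\end{rem}

\section{Parabolic subalgebras and the positive root polytope}

In this section $S=\Phi^+\cup\Phi(K)$ and $\Lambda=S\cup\{0\}$. If $y$ is the sum
of the $\cow_i$ with $\alpha_i\notin K$, then
$S=\{\alpha\in\Phi\mid(\alpha,y)\ge0\}$.

\begin{defi}
A subset $T$ of $\Lambda$ is {\it $2$-extremal} if every relation
$\beta+\beta'=\gamma+\gamma'$, with $\beta,\beta'\in T$ and
$\gamma,\gamma'\in\Lambda$, has $\gamma,\gamma'\in T$. The four elements need not
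be distinct.
\end{defi}

We need two lemmas. In the first we use the fact that two positive roots with
disjoint supports have negative scalar product if the supports are adjacent, and
are orthogonal otherwise.

\begin{lem}\label{overlap}
Let $\beta,\gamma\in\Phi^+$ be orthogonal, with $\beta-\gamma\notin\Phi$ and
$\supp\beta\cap\supp\gamma\ne\emptyset$. Then $\beta+\gamma=\mu+\nu$ for some
$\mu,\nu\in\Phi^+$ such that $\beta-\mu$ and $\beta-\nu$ are roots.
\end{lem}

\begin{proof}
The statement is symmetric in $\beta$ and $\gamma$, since $\beta-\mu=\nu-\gamma$
and $\beta-\nu=\mu-\gamma$. We use induction on $\hgt(\beta+\gamma)$. The two
roots are not both simple, so we may assume that $\gamma$ is not. Choose
$\alpha\in\Pi$ with $(\alpha,\gamma)>0$. Then $\gamma-\alpha\in\Phi^+$ and
$\alpha\ne\beta$.

If $\beta+\alpha\in\Phi$, take $\mu=\beta+\alpha$ and $\nu=\gamma-\alpha$. Here
$\beta-\nu=\mu-\gamma$ is a root, because $(\mu,\gamma)>0$ and $\mu\ne\gamma$.

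If $\beta-\alpha\in\Phi$, then it is positive and $(\beta-\alpha,\gamma)<0$. Take
$\mu=\alpha$ and $\nu=\beta-\alpha+\gamma$.

In the remaining case $(\alpha,\beta)=0$. The positive root
$\gamma'=s_\alpha(\gamma)$ has smaller height than $\gamma$, it is orthogonal to
$\beta$, and $\beta-\gamma'\notin\Phi$. Suppose that $\supp\gamma'$ misses
$\supp\beta$. Since $\supp\gamma=\supp\gamma'\cup\{\alpha\}$ is connected,
$\alpha$ lies in $\supp\beta$ and is adjacent to $\supp\gamma'$. This gives
$(\beta,\gamma')<0$, which is false. So, by induction,
$\beta+\gamma'=\mu'+\nu'$ as in the statement. Neither $\mu'$ nor $\nu'$ equals
$\alpha$, because $\beta-\alpha\notin\Phi$. Take $\mu=s_\alpha(\mu')$ and
$\nu=s_\alpha(\nu')$.
\end{proof}

The proof of the second lemma follows Oh's argument for strict separation
\cite[Lemma 3.5 and Theorem 3.8]{Oh}. We have to keep track, in addition, of the
roots on which the functional must vanish.

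\begin{lem}\label{local}
Let $T\subseteq\Lambda$ be $2$-extremal. There exists $x\in\E$ with the following
property. If $\beta\in T$, $\gamma\in\Lambda$ and $\beta-\gamma\in\Phi$, then
$(\gamma,x)\le(\beta,x)$, with equality if and only if $\gamma\in T$.
\end{lem}

\begin{proof}
Let $C=\Phi\cap(T-\Lambda)$ and $C_0=C\cap(-C)$. Since $T$ is $2$-extremal, for
$\beta\in T$ and $\gamma\in\Lambda$ with $\beta-\gamma\in\Phi$ we have
\begin{equation}\label{zero}
\beta-\gamma\in C_0\iff\gamma\in T.
\end{equation}
So we need an $x$ that is nonnegative on $C$ and positive on $C\setminus C_0$.

We first prove the following fact. Let $a,b$ be both in $S$ or both in $-S$, and
suppose that $a+b$ is a root of the form $\beta-\gamma$, with
$\beta,\gamma\in\Lambda$. Then
\begin{equation}\label{step}
\beta-a\in\Lambda\quad\text{or}\quad\beta-b\in\Lambda.
\end{equation}
Write $\mf g_0$ for the Cartan subalgebra. We have
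$\mf g_{-a-b}=[\mf g_{-a},\mf g_{-b}]$ and $[\mf g_{-a-b},\mf g_\beta]\ne0$. By
the Jacobi identity, $\beta-a$ or $\beta-b$ is a root or zero. The scalar product
of either with $y$ lies between $(\beta,y)$ and $(\gamma,y)$, so it is
nonnegative. This proves \eqref{step}.

Next, let $g,g'\in C$ be such that $(g,y)(g',y)\le0$ and $h=g+g'\in\Phi$. We claim
that $h\in C$, and that $h\in C_0$ only if $g,g'\in C_0$. After exchanging $g$ and
$g'$ if necessary, $h$ and $-g'$ are both in $S$ or both in $-S$. Write
$g=\beta-\gamma$ with $\beta\in T$ and $\gamma\in\Lambda$, and apply \eqref{step}
to $g=h+(-g')$. There are two cases, and in both we use \eqref{zero}.
\begin{itemize}
\item Suppose that $\mu=\beta-h\in\Lambda$. Then $h=\beta-\mu\in C$. If
$h\in C_0$, then $\mu\in T$, so $-g'=\mu-\gamma\in C$. Hence $g'\in C_0$,
$\gamma\in T$ and $g\in C_0$.
\item Suppose that $\mu=\beta+g'\in\Lambda$. Then $-g'=\beta-\mu\in C$, so
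$g'\in C_0$ and $\mu\in T$. Hence $h=\mu-\gamma\in C$. If $h\in C_0$, then
$\gamma\in T$ and $g\in C_0$.
\end{itemize}

Now suppose that no suitable $x$ exists. By Motzkin's transposition theorem
\cite[\S7.8]{Sch}, applied over the rationals, some finite family of elements of
$C$, not all in $C_0$, has sum zero. Take such a family of minimal size. It has
two members $g,g'$ with $(g,g')<0$ and $(g,y)(g',y)\le0$. Indeed, if all members
are orthogonal to $y$, then any of them has negative product with the sum of the
others. Otherwise, the sum of the members $g$ with $(g,y)>0$ is nonzero and has
negative product with the sum of the others. If $g+g'=0$, both members lie in
$C_0$ and we delete them. If not, $g+g'$ is a root and we replace the two members
by their sum. By the claim, in both cases we get a smaller family of the same
kind, which is a contradiction.
\end{proof}

\begin{thm}\label{quadratic}
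A subset $T$ of $\Lambda$ is the intersection of $\Lambda$ with a face of
$\Pol_S$ if and only if it is $2$-extremal.
\end{thm}

\begin{proof}
The condition is clearly necessary. Let $T$ be $2$-extremal and nonempty.

Suppose that $0\in T$. Then $\Phi(K)\subseteq T$. Also, a positive root that is a
sum of two positive roots lies in $T$ if and only if both summands do. By
induction on the height, $T=\Lambda\cap\Span\Gamma$, where
$\Gamma=T\cap\Pi\supseteq K$. This set is cut out of $\Lambda$ by a face.

Now suppose that $0\notin T$, and let $x$ be as in Lemma \ref{local}. Acting by
$W\la K\ra$, we may assume that $x$ is $K$-dominant. Taking $\gamma=0$ in the
lemma, we get $(\beta,x)>0$ for all $\beta\in T$. So $T\subseteq\Phi^+$. Scalar
products within $T$ are nonnegative, since a relation
$\beta+\beta'=(\beta+\beta')+0$ with $\beta+\beta'\in\Lambda$ would force
$0\in T$.

Let $\beta\in T$ and $\gamma\in\Phi^+$ have intersecting supports. We claim that
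\begin{equation}\label{global}
(\gamma,x)\le(\beta,x),\quad\text{with equality if and only if }\gamma\in T.
\end{equation}
This is known if $\beta-\gamma$ is a root or zero. If $(\beta,\gamma)<0$, then
$\gamma\notin T$, and Lemma \ref{local} applied to $\beta$ and $\beta+\gamma$
gives $(\gamma,x)\le0<(\beta,x)$. In the remaining case
$\beta+\gamma=\mu+\nu$ as in Lemma \ref{overlap}. Then
$$(\gamma,x)=(\mu,x)+(\nu,x)-(\beta,x)\le(\beta,x),$$
with equality if and only if $\mu,\nu\in T$. As $T$ is $2$-extremal, this happens
if and only if $\gamma\in T$. The claim follows.

Let $\Gamma$ be the union of the supports of the roots in $T$. Let
$\Gamma_1,\Gamma_2,\dots$ be its connected components, and let
$T_c=T\cap\Phi(\Gamma_c)$. Two roots of $T$ cannot have disjoint adjacent
supports. Hence any two elements of $T_c$ are joined by a sequence in $T_c$ in
which consecutive supports intersect. By \eqref{global}, $(\,\cdot\,,x)$ takes a
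constant value $\lambda_c>0$ on $T_c$, and smaller values on the other positive
roots of $\Phi(\Gamma_c)$.

No $\alpha\in K\setminus\Gamma$ is adjacent to $\Gamma$. Otherwise
$(\alpha,\beta)<0$ for some $\beta\in T$, so $\beta+\alpha\in\Lambda\setminus T$,
and Lemma \ref{local} would give $(\alpha,x)<0$. Define $x'\in\E$ by its values on
the simple roots:
$$(\alpha,x')=\begin{cases}(\alpha,x)/\lambda_c&\text{if }\alpha\in\Gamma_c,\\
0&\text{if }\alpha\in K\setminus\Gamma,\\
-M&\text{if }\alpha\in\Pi\setminus(K\cup\Gamma),\end{cases}$$
with $M$ large. The support of a positive root lies in some $\Gamma_c$, or lies in
$K\setminus\Gamma$, or meets $\Pi\setminus(K\cup\Gamma)$. Moreover, $x'$ is
$K$-dominant. So $(\,\cdot\,,x')\le1$ on $\Lambda$, with equality exactly on $T$.
\end{proof}

\begin{exa}\label{G2}
In type $G_2$, the set $S=\{2\alpha_1+\alpha_2,\ 3\alpha_1+\alpha_2,\
3\alpha_1+2\alpha_2\}$ is the set of roots of an ideal of $\mf b$. The subset
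$\{2\alpha_1+\alpha_2\}$ is $2$-extremal in $S\cup\{0\}$, but this root is the
barycenter of the triangle $\Pol_S$. So Theorem \ref{quadratic} does not hold for
all ideals.
\end{exa}

We conclude with the positive root polytope. Its faces through the origin are the
polytopes $\conv(\{0\}\cup(\Phi^+\cap\Phi(\Gamma)))$, with $\Gamma\subseteq\Pi$.
The support of an outer face is the union of the supports of its roots.

\begin{cor}\label{positive}
Let $S=\Phi^+$.
\begin{enumerate}
\item If $F$ is an outer face with support $\Gamma$, then $V_1,\dots,V_r$ are the
sets $V_F\cap\Phi(\Gamma_c)$, where $\Gamma_c$ runs over the components of
$\Gamma$. In particular, if $\Gamma$ is connected, then $V_F$ has a maximum and
the direction of the affine hull of $F$ is spanned by roots.
\item The outer faces with support $\Gamma$ are exactly the joins of faces $F_c$,
one for each component $\Gamma_c$, where $F_c$ is an outer face with support
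$\Gamma_c$ of the positive root polytope of $\Phi(\Gamma_c)$.
\item The outer facets with $k=1$ are exactly the polytopes $\conv N(v^{-1})$,
where $v\in W$ has full support and is $\alpha_i$-minuscule for some $i$. In types
$A$, $C$, $D$ and $E_6$ there are no other outer facets.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Each $V_j$ has a maximum, so it lies in a single $\Phi(\Gamma_c)$. Two roots
of $V_F$ whose difference is a root lie in the same $V_j$. If two distinct roots
of $V_F$ have intersecting supports, then either they differ by a root or, by
Lemma \ref{overlap}, each of them differs by a root from a third root of $V_F$. As
in the proof of Theorem \ref{quadratic}, any two elements of
$V_F\cap\Phi(\Gamma_c)$ are joined by a sequence in which consecutive supports
intersect. So they lie in the same $V_j$. The last assertion follows from
Proposition \ref{structure}.

(2) A supporting functional of $F$ restricts to one for each $F_c$. Conversely,
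combine supporting functionals of the $F_c$, and give large negative values to
the simple roots outside $\Gamma$.

(3) A conjugate of a fundamental coweight can be written uniquely as
$x=-v^{-1}\cow_i$ with $v^{-1}\in W^i$, that is, with $c_i>0$ on $N(v)$. The
positive roots $\alpha$ with $(\alpha,x)>0$ are the roots $-v^{-1}(\gamma)$ with
$\gamma\in N(v)$, and these form $N(v^{-1})$. For such a root,
$(\alpha,x)=c_i(\gamma)$. So $x$ defines a facet with $k=1$ if and only if $v$ is
$\alpha_i$-minuscule and has full support. Now apply Theorem \ref{facets} and
Corollary \ref{level}.
\end{proof}

In type $A_n$ the positive root polytope has $n+2^{n-1}$ facets (see
\cite{Cho,Se}). For the other classical types we obtain the following numbers.

\begin{cor}\label{classical}
The number of facets of $\Pol_{\Phi^+}$ is $n+2^n-2$ in type $B_n$, is
$n+2^{n-1}$ in type $C_n$, and is $n+3\cdot2^{n-2}-2$ in type $D_n$.
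\end{cor}

\begin{proof}
There are $n$ facets through the origin. We use the usual coordinates, in which
the positive roots are the $e_p\pm e_q$ with $p<q$, together with the $e_p$ in
type $B$ and the $2e_p$ in type $C$. An outer facet corresponds to a point $x$
such that $(\alpha,x)\le1$ on $\Phi^+$ and the {\it tight} roots, those giving
equality, span $\E$. By Theorem \ref{facets} and Corollary \ref{level}, $x$ lies
in $\{0,\pm1\}^n$ or in $\{0,\pm\frac12\}^n$. In the second case no tight root
involves a zero coordinate, so $x\in\{\pm\frac12\}^n$.

Let $x\in\{\pm\frac12\}^n$. All the inequalities hold. The tight roots are the
$e_p+2x_qe_q$ with $p<q$ and $x_p=\frac12$, together with the $2e_p$ with
$x_p=\frac12$ in type $C$. In type $C$ they span if and only if $x_1=\frac12$,
which gives $2^{n-1}$ facets. In types $B$ and $D$ they span if and only if
$x_1=\frac12$ and $x_p=\frac12$ for some $p$ with $1<p<n$, which gives
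$2^{n-1}-2$ facets.

Let $x\in\{0,\pm1\}^n$. If no coordinate equals $1$, the tight roots have the form
$e_p-e_q$ and do not span. A coordinate $x_p=1$ is impossible in type $C$. In
types $B$ and $D$ the inequalities hold if and only if such a coordinate is
followed only by zeros. The tight roots then span if and only if $x_1\ne-1$ and,
in type $D$, $p<n$. This gives $1+\sum_{p=2}^n2^{p-2}=2^{n-1}$ facets in type $B$,
and $2^{n-2}$ facets in type $D$.
\end{proof}

\end{document}
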